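\documentclass[a4paper,oneside,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumerate,geometry}
\usepackage[colorlinks]{hyperref}

\newcommand\N{\mathbb N}
\newcommand\Z{\mathbb Z}
\newcommand\C{\mathbb C}
\newcommand\Sp{\mathbb S}
\newcommand\cB{\mathcal B}
\newcommand\cE{\mathcal E}
\newcommand\cH{\mathcal H}
\newcommand\cK{\mathcal K}
\newcommand\cM{\mathcal M}
\newcommand\ep\varepsilon
\newcommand\ph\varphi
\newcommand\ev{\mathrm{ev}}
\newcommand\od{\mathrm{odd}}
\newcommand\wt\widetilde
\DeclareMathOperator\mconv{mconv}
\DeclareMathOperator\im{im}
\DeclareMathOperator\diag{diag}
\DeclareMathOperator\re{Re}
\DeclareMathOperator\SL{SL}

\theoremstyle{definition}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{rem}[theo]{Remark}
\newtheorem{exar}[theo]{Example}
\newtheorem{definition}[theo]{Definition}
\newtheorem{notation}[theo]{Notation}
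\newtheorem{structure}[theo]{Overview}

\begin{document}

\title{Stability of the strong free Krein-Milman theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kriel proved that a compact matrix convex set $K$ has a smallest generator $L$: up to approximate unitary equivalence, $L$ is a direct summand of every operator tuple $H$ whose matrix convex hull equals $K$. We study what remains true when the hull of $H$ is only within Hausdorff distance $\delta$ of $K$. We obtain
\begin{itemize}
\item A stable version of the theorem in terms of approximate intertwiners. It holds for every $K$ and every number of variables, with the error $16/\log(1/\delta)$ for tuples of contractions.
\item Examples showing that this rate is optimal, and that the intertwiner cannot in general be replaced by a common approximate direct summand.
\item A characterization of the sets for which closeness on one finite level makes $L$ an approximate direct summand of $H^{(\infty)}$. They are the sets whose $C^*$-envelope is exact.
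\end{itemize}
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview of the main results}

A generator of a compact matrix convex set $K\subseteq\Sp^g$ is a $g$-tuple $H$ of Hermitian operators with $\mconv(H)=K$. The main theorem of \cite{K}, recalled as Theorem \ref{kriel} below, finds a smallest generator $L$ inside every such $H$. We replace its hypothesis $\mconv(H)=K$ by an inequality. Write $d_k(L,H)$ for the Hausdorff distance between the $k$-th levels of the two hulls and $d=\sup_kd_k$.

\begin{itemize}
\item Let $L$ and $H$ be tuples of contractions with $d(L,H)\le\delta$. After passing to infinite multiplicity, there is a contraction $T$ which intertwines them up to $16/\log(1/\delta)$ and which is isometric on a subspace generating $K$ up to $2\sqrt\delta$ (Theorem \ref{main}). Nothing is assumed about $K$, and the constants do not depend on $g$. The case $\delta=0$ gives back the minimality statement of Kriel's theorem (Corollary \ref{zero}).
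\item The order $1/\log(1/\delta)$ is optimal for every $g\ge2$. This is so even for irreducible tuples of matrices, and even if one only asks for $\|T\|=1$ (Theorem \ref{sharp}).
\item One would like $T$ to be an isometry, or at least a partial isometry. This is impossible in general. For one fixed set $K\subseteq\Sp^9$ the error of such a $T$ stays bounded away from $0$ as $\delta\to0$ (Theorem \ref{nosummand}).
\item We determine when the strongest form of stability holds. The $C^*$-envelope $C^*(L)$ is exact if and only if for every $\ep>0$ there are $k$ and $\delta>0$ such that $d_k(L,H)\le\delta$ makes $L$ a direct summand of $H^{(\infty)}$ up to an error $\ep$ in norm (Theorem \ref{exact}).
\end{itemize}

\subsection{Motivation and earlier work}

The classical Krein-Milman theorem is stable. If the convex hull of $X\subseteq\mathbb R^g$ is close to a compact convex set $C$, then every extreme point of $C$ is close to $X$. This is what makes extreme points useful when $C$ is known only approximately. A matrix convex set which comes from a computation or from a matrix model is likewise known only approximately, and often only on finitely many levels.

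The results that recover a tuple from its hull start with Arveson's boundary theorem \cite{A1}, Hamana's construction of the $C^*$-envelope \cite{Ham} and the Gleichstellensatz of Helton, Klep and McCullough \cite{HKM}. Davidson and Kennedy showed that there are always enough boundary representations \cite{DK1} and proved a Krein-Milman theorem, with a converse of Milman type, for noncommutative convex sets \cite{DK2}. Kriel's theorem extracts a smallest generator from the boundary representations. Later Passer and Shalit \cite{PS} and Davidson and Passer \cite{DP} obtained uniqueness up to unitary equivalence for fully compressed generators. All these statements compare tuples whose hulls are equal.

Stability is known for rigid tuples. Arveson's notion of hyperrigidity \cite{A2} is designed for this purpose. For tuples of unitaries, Gerhold, Pandey, Shalit and Solel \cite{GPSS} and Gerhold and Shalit \cite{GS2} proved a quantitative result: if the hulls have distance $\delta$, then the tuples have distance at most $10\sqrt\delta$ up to $*$-isomorphism. Levelwise convergence of the hulls of unitary tuples is treated in \cite{GS1}. The quantitative proofs use that a contractive dilation of an almost unitary operator is almost a direct sum. General tuples have no such property, and by Theorem \ref{sharp} no power of $\delta$ is a valid rate for them.

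Passer and Paulsen \cite{PP} described exactness of the operator system spanned by a tuple in terms of its hull. Theorem \ref{exact} concerns exactness of the whole $C^*$-envelope.

\subsection{Notation and basic definitions}

\begin{notation}
We follow \cite{K}. The set $\Sp^g(k)$ consists of the $g$-tuples of Hermitian $k\times k$ matrices, and $\Sp^g=(\Sp^g(k))_{k\in\N}$. Hilbert spaces are complex and separable, representations are unital, and \emph{ucp} stands for unital completely positive. A \textbf{tuple} on $\cH\ne\{0\}$ is a $g$-tuple $A$ of bounded Hermitian operators on $\cH$. It generates the unital $C^*$-algebra $C^*(A)$. The direct sum of countably many copies of $A$ is $A^{(\infty)}$.

Expressions such as $V^*AV$, $\ph(A)$ and $HT-TL$ are formed entry by entry. We use the norm $\|A\|=\max_i\|A_i\|$, which differs from the one in \cite{K} by a factor of at most $\sqrt g$.

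The \textbf{matrix convex hull} (or matrix range) of a tuple $A$ has the levels
\[
\mconv(A)(k)=\{\ph(A)\mid \ph:C^*(A)\to\C^{k\times k}\text{ ucp}\}.
\]
These hulls are exactly the non-empty compact matrix convex sets \cite{DDSS}. We let $d_k(L,H)$ be the Hausdorff distance between $\mconv(L)(k)$ and $\mconv(H)(k)$. It is nondecreasing in $k$, and we put $d(L,H)=\sup_kd_k(L,H)$.

We write $A\sim_aB$ if $\|U_n^*AU_n-B\|\to0$ for a sequence of unitaries $U_n$. An \textbf{inflation} of $A$ is a tuple $\wt A\sim_aA^{(\infty)}$. It has the same hull and the same norm as $A$. Finite direct sums of inflations of $A$ are inflations of $A$.

Finally, $X\subseteq_\ep H$ means that there is an isometry $V$ with
\[
\|H^{(\infty)}V-VX\|<\ep .
\]
Any inflation may be used here in place of $H^{(\infty)}$. The condition implies that $H^{(\infty)}$ is within $2\ep$ of a tuple which has $X$ as a direct summand.
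\end{notation}

\subsection{Content of the paper}

\begin{structure}
Chapter 2 contains the stable theorem. We dilate $L$ and $H$ to each other in turn, and then add up the inclusion maps of the resulting chain with the weights $1,\frac12,\frac13,\dots$ Iterating ucp maps is familiar from the theory of injective envelopes \cite{Ham}. The harmonic weights and their estimate by Hilbert's inequality are adapted from the lower bound for quantum ordered search of H{\o}yer, Neerbek and Shi \cite{HNS}.

Chapter 3 gives both counterexamples, which come from one construction. The first one encodes binary search. The second one uses property (T) to keep many finite-dimensional representations uniformly apart, an idea known from \cite{W} and \cite{JP}.

Chapter 4 proves the characterization of exactness. Sufficiency combines the maximality of $L$ with an ultraproduct argument of the kind used by Pisier \cite{P} and in \cite{GS1}. Necessity rests on two different discretizations of one entry of $L$. Chapter 5 collects examples.
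\end{structure}

\subsection{Facts on generators and completely positive maps}

We use the theorems of Arveson and Stinespring on extensions and dilations of ucp maps without comment. We also need the following results.

\begin{lemma}[{\cite[Theorem 5.7]{DDSS}, \cite[Section 1.3]{GS2}}]\label{ucp}
Let $L$ and $H$ be tuples on $\cH$ and $\cK$. Then $d(L,H)\le\delta$ if and only if there are ucp maps $\ph:\cB(\cK)\to\cB(\cH)$ and $\psi:\cB(\cH)\to\cB(\cK)$ with $\|\ph(H)-L\|\le\delta$ and $\|\psi(L)-H\|\le\delta$.
\end{lemma}

\begin{lemma}[{Voiculescu, \cite[Section II.5]{D}}]\label{voic}
If $\rho$ is a representation of $C^*(A)$, then $\rho(A)\oplus A^{(\infty)}$ is an inflation of $A$. In particular, every ucp map $C^*(A)\to\C^{k\times k}$ is a pointwise limit of maps $x\mapsto W^*x^{(\infty)}W$ with isometries $W$.
\end{lemma}

A tuple $X$ with $\mconv(X)\subseteq K$ is \textbf{maximal} in $K$ if the following holds. Whenever $\mconv(B)\subseteq K$ and $R^*BR=X$ for an isometry $R$, we have $BR=RX$. Direct sums of maximal tuples are maximal. The irreducible maximal tuples correspond to the boundary representations.

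\begin{theo}[{Strong free Krein-Milman theorem, \cite[Theorem 6.45]{K}}]\label{kriel}
Every non-empty compact matrix convex set $K\subseteq\Sp^g$ has a generator $L$ with the following properties.
\begin{enumerate}[(a)]
\item $L$ is a direct sum of pairwise inequivalent irreducible maximal tuples.
\item Every generator $H$ of $K$ satisfies $H\sim_aL\oplus B$ for some $B$, which may be absent.
\end{enumerate}
Property (b) determines the generator $L$ up to $\sim_a$.
\end{theo}

We call $L$ the \textbf{smallest generator} of $K$. It is maximal, and $C^*(L)$ is the $C^*$-envelope of the operator system spanned by any generator of $K$.

\section{The stable free Krein-Milman theorem}

\subsection{Compressions along a chain of subspaces}

Two consecutive compressions of an operator along a chain can be very different. Nevertheless, the even compressions taken together are almost intertwined with the odd ones.

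\begin{lemma}[Chain lemma]\label{chain}
Let $\cM_0\subseteq\cM_1\subseteq\dots\subseteq\cM_{2n-1}=\cM$ be Hilbert spaces. For $B\in\cB(\cM)$ let $B^{[j]}$ be its compression to $\cM_j$. There are a contraction
\[
T:\bigoplus_{b=0}^{n-1}\cM_{2b}\to\bigoplus_{a=0}^{n-1}\cM_{2a+1}
\]
and a unit vector $u\in\C^n$ such that $T$ is isometric on $u\otimes\cM_0$ and, for all $B\in\cB(\cM)$,
\[
\Big\|\Big(\bigoplus_aB^{[2a+1]}\Big)T-T\Big(\bigoplus_bB^{[2b]}\Big)\Big\|\le\frac{2\pi\|B\|}{\log(n+2)} .
\]
\end{lemma}

\begin{proof}
Define $\Gamma=(\Gamma_{ab})_{a,b=0}^{n-1}$ by $\Gamma_{ab}=1/(a-b+1)$ for $a\ge b$ and $\Gamma_{ab}=0$ otherwise. Its row sums are the harmonic numbers $h_1,\dots,h_n$, and $h_m+h_{n+1-m}\ge h_{n+1}\ge\log(n+2)$. Testing on the constant vector gives
\begin{equation}\label{gamma}
\|\Gamma\|\ge\frac1n\sum_{m=1}^nh_m\ge\frac12\log(n+2).
\end{equation}
Choose a unit vector $u$ with $\|\Gamma u\|=\|\Gamma\|$.

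Let $P_j\in\cB(\cM)$ be the projection onto $\cM_j$, and $P_{-1}=0$. On $\C^n\otimes\cM$ consider
\[
E=\bigoplus_bP_{2b},\qquad O=\bigoplus_aP_{2a+1},\qquad G=\Gamma\otimes I,\qquad \mathbf B=I\otimes B .
\]
Since $\Gamma$ is lower triangular, we have $OGE=GE$. Hence $\|\Gamma\|^{-1}G$ restricts to a contraction $T:\im E\to\im O$, which is isometric on $u\otimes\cM_0$. The operators $G$ and $\mathbf B$ commute, so
\begin{equation}\label{comm}
(O\mathbf BO)GE-G(E\mathbf BE)=OG\mathbf BE-OGE\mathbf BE=OG(I-E)\mathbf BE .
\end{equation}
Moreover
\[
OG(I-E)=\sum_{j=0}^{2n-1}\Gamma^{[j]}\otimes(P_j-P_{j-1}),
\]
where $\Gamma^{[j]}$ keeps the entries of $\Gamma$ with $2b<j\le2a+1$ and is zero elsewhere. These entries form a rectangle. With $c=\lfloor j/2\rfloor$ they satisfy $b\le c\le a$ and equal $1/((a-c)+(c-b)+1)$. Up to the order of the columns, the rectangle is therefore a submatrix of the Hilbert matrix $(1/(s+t+1))_{s,t\ge0}$, which has norm $\pi$ by Hilbert's inequality. The projections $P_j-P_{j-1}$ are pairwise orthogonal, so $\|OG(I-E)\|\le\pi$. Now combine \eqref{gamma} and \eqref{comm}.
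\end{proof}

\subsection{Approximate generators}

The next theorem holds for every generator $L$ of a compact matrix convex set, in particular for the smallest one. The bound on the norms is only a normalization.

\begin{theo}[Stable free Krein-Milman theorem]\label{main}
Let $L$ and $H$ be tuples on $\cH$ and $\cK$ with $\|L\|,\|H\|\le1$ and $d(L,H)\le\delta$. For every $n\in\N$ there exist inflations $\wt L$ on $\wt\cH$ and $\wt H$ on $\wt\cK$, an isometry $R:\cH\to\wt\cH$ and a contraction $T:\wt\cH\to\wt\cK$ such that $T$ is isometric on $\im R$ and
\[
\|R^*\wt LR-L\|\le2n\delta,\qquad \|\wt HT-T\wt L\|\le\frac{2\pi}{\log(n+2)}+4n\delta .
\]
If $0<\delta<1$, one can in particular achieve
\[
\|R^*\wt LR-L\|\le2\sqrt\delta,\qquad \|\wt HT-T\wt L\|\le\frac{16}{\log(1/\delta)} .
\]
\end{theo}

\begin{proof}
We construct Hilbert spaces $\cH\subseteq\cM_0\subseteq\dots\subseteq\cM_{2n-1}$ and tuples $A^j$ on $\cM_j$ with two properties. First, $A^j$ is an inflation of $L$ for even $j$ and of $H$ for odd $j$. Second, the compression of $A^{j+1}$ to $\cM_j$ is within $\delta$ of $A^j$.

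Start with $A^0=L\oplus L^{(\infty)}$. Suppose that $A^j$ is defined and that $j$ is even. Then $d(A^j,H)\le\delta$, so Lemma \ref{ucp} gives a ucp map $\ph:C^*(H)\to\cB(\cM_j)$ with $\|\ph(H)-A^j\|\le\delta$. Let $\rho$ be its minimal Stinespring representation, which acts on a separable space containing $\cM_j$. Put $A^{j+1}=\rho(H)\oplus H^{(\infty)}$. This is an inflation of $H$ by Lemma \ref{voic}. For odd $j$ exchange the roles of $L$ and $H$.

For $j\le l$ the compression of $A^l$ to $\cM_j$ is within $(l-j)\delta$ of $A^j$. Take $T$ and $u$ from Lemma \ref{chain} and set
\[
\wt L=\bigoplus_{b=0}^{n-1}A^{2b},\qquad \wt H=\bigoplus_{a=0}^{n-1}A^{2a+1},\qquad R\xi=u\otimes\xi .
\]
Then $T$ is isometric on $\im R$. The tuple $R^*\wt LR$ is a convex combination of the compressions of the $A^{2b}$ to $\cH$, which gives the first estimate. For the second one apply Lemma \ref{chain} to $B=A_i^{2n-1}$, and use $\|B\|\le1$ and $\|B^{[j]}-A_i^j\|\le2n\delta$.

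For the last claim take $n=\lfloor\delta^{-1/2}\rfloor$. Then $n\delta\le\sqrt\delta$ and $\log(n+2)\ge\frac12\log(1/\delta)$. Finally $\sqrt\delta\log(1/\delta)\le2/e$ and $4\pi+8/e<16$.
\end{proof}

\begin{rem}
If a contraction intertwines two tuples exactly, then the subspace on which it is isometric is reducing and carries a common direct summand. So Theorem \ref{main} is an approximate form of the statement that two generators share a direct summand which is again a generator.

Multiplicity is needed before an approximate generator can contain $L$. For example, the set generated by the points of the unit circle has an infinite-dimensional smallest generator, but it is approximately generated by the vertices of a regular polygon.
\end{rem}

For $\delta=0$ the multiplicity can be removed, and we recover Kriel's minimality statement.

\begin{cor}\label{zero}
Let $L$ be a maximal generator of $K$ and $H$ any generator. Then $L\subseteq_\ep H$ for all $\ep>0$. If $L$ satisfies (a) of Theorem \ref{kriel}, then it satisfies (b).
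\end{cor}

\begin{proof}
After scaling, apply Theorem \ref{main} with $\delta=0$. We get $R^*\wt LR=L$, hence $\wt LR=RL$ by maximality. The isometry $V=TR$ satisfies $\|\wt HV-VL\|\le2\pi/\log(n+2)$, which proves the first claim. It follows that $\|p(L)\|\le\|p(H)\|$ for every noncommutative polynomial $p$. So there is a representation $\rho$ of $C^*(H)$ with $\rho(H)=L$.

As in \cite{K}, we finish with Hadwin's theorem \cite[Theorem 5.1]{Had}: a representation which does not increase ranks is a direct summand of one that is approximately unitarily equivalent to the identity. Let $x\in C^*(H)$ have finite rank. Each irreducible summand of $\rho$ that does not vanish at $x$ is equivalent to a subrepresentation of the identity \cite[Sections I.9, I.10]{D}. Inequivalent summands occupy orthogonal subspaces. Hence the rank of $\rho(x)$ is at most that of $x$.
\end{proof}

\section{Sawtooth tuples and optimality}

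\subsection{Sawtooth tuples}

We construct a cyclic sequence of tuples in which each term is almost a convex combination of copies of the next one. The even and the odd terms then have almost the same hull, although quadratic polynomials can tell the terms apart.

\begin{definition}\label{saw}
Let $n$ be even and $\Omega=\{1,\dots,n\}\times\{\pm1\}^{\Z/n\Z}$. For $v\in\{0,\dots,n\}$ define functions on $\Omega$ by
\[
f_v(k,\sigma)=\sigma_v\sqrt{\Big\{\frac{v-k}n\Big\}},\qquad
\chi_v(k,\sigma)=\begin{cases}1&\text{if }k\le v,\\0&\text{if }k>v,\end{cases}
\]
where $\{x\}$ is the fractional part of $x$. We regard them as diagonal operators on $\ell^2(\Omega)$.

Let $Y$ be a tuple of any length on a finite-dimensional space $\cE$. Let $E_0,\dots,E_n$ be pairwise orthogonal projections on $\cE$ with sum $I$. On $\cE\otimes\ell^2(\Omega)$ put
\[
D=\sum_v\frac vnE_v\otimes I,\qquad F_0=I\otimes f_0,\qquad F=\sum_vE_v\otimes f_v .
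\]
We call $A=(Y\otimes I,D,F_0,F)$ a \textbf{sawtooth tuple}. The parity of $k$ splits $\Omega$ into $\Omega^\ev$ and $\Omega^\od$, and accordingly $A=A^\ev\oplus A^\od$.
\end{definition}

\begin{lemma}\label{sawlem}
Every sawtooth tuple satisfies
\begin{enumerate}[(a)]
\item $Q:=F_0^2-F^2+D=\sum_vE_v\otimes\chi_v$,
\item $d(A^\ev,A^\od)\le n^{-1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) At the point $(k,\sigma)$ we have $f_0^2=1-\frac kn$ and $f_v^2=\frac{v-k}n+1-\chi_v$.

(b) For $\omega=(k,\sigma)$ let $\omega^\pm$ arise by setting $\sigma_k=\pm1$ and then replacing $k$ by its successor modulo $n$. This changes the parity, because $n$ is even. If $v\equiv k$ modulo $n$, then $f_v(\omega)=0=f_v(\omega^+)+f_v(\omega^-)$. Otherwise the sign $\sigma_v$ is unchanged and the fractional part drops by $1/n$, so $|f_v(\omega)-f_v(\omega^\pm)|\le n^{-1/2}$. The formula
\[
\ph(X)=\diag\big(\tfrac12X_{\omega^+\omega^+}+\tfrac12X_{\omega^-\omega^-}\big)_\omega
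\]
therefore defines ucp maps in both directions between $\cB(\ell^2(\Omega^\ev))$ and $\cB(\ell^2(\Omega^\od))$, with $\|\ph(f_v)-f_v\|\le n^{-1/2}$ for all $v$. Tensor them with the identity of $\cB(\cE)$ and apply Lemma \ref{ucp}.
\end{proof}

\subsection{The logarithmic rate}

\begin{lemma}\label{search}
For every $r\in\N$ there are $L,H\in\Sp^8$ of norm at most $1$ with $d(L,H)\le2^{-r/2}$ such that every bounded operator $T$ satisfies
\[
\|T\|\le31r\,\|H^{(\infty)}T-TL^{(\infty)}\| .
\]
\end{lemma}

\begin{proof}
Let $n=2^r$. A \emph{block} is a set obtained from $\{1,\dots,n\}$ by passing to the lower or upper half between $0$ and $r$ times. Let the blocks form an orthonormal basis of $\cE$. We define operators on $\cE$ as follows.
\begin{itemize}
\item $S_0$ and $S_1$ send a block to its lower and upper half, and vanish on singletons.
\item $Z$ multiplies the singleton $\{k\}$ by $(-1)^k$ and vanishes on the other blocks.
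\item $E_0$ projects onto the span of the singletons. For $v\ge1$, $E_v$ projects onto the span of the other blocks whose lower half has the largest element $v$.
\end{itemize}
Let $Y$ consist of $Z$ and the real and imaginary parts of $S_0$ and $S_1$. Let $A$ be the associated sawtooth tuple, $L=A^\ev$ and $H=A^\od$. Lemma \ref{sawlem} gives the bound on $d(L,H)$.

The operator $P=I-S_0S_0^*-S_1S_1^*$ projects onto the block $\{1,\dots,n\}$. Since $S_0^*S_1=0$, the operator
\[
U=S_0Q+S_1(I-Q)
\]
on $\cE\otimes\ell^2(\Omega)$ is a contraction. By Lemma \ref{sawlem}(a) it performs a step of binary search. Namely, if $J$ is a block with $k\in J$ and $|J|>1$, then $U$ sends $J\otimes(k,\sigma)$ to $J'\otimes(k,\sigma)$, where $J'$ is the half of $J$ containing $k$. Also $U^r(I-P)=0$. Consequently
\begin{equation}\label{parity}
(U^*)^rZU^r=P\ \text{ on the even part},\qquad (U^*)^rZU^r=-P\ \text{ on the odd part}.
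\end{equation}

Put $\ep=\|H^{(\infty)}T-TL^{(\infty)}\|$. For $X\in C^*(A)$ write $[X,T]=XT-TX$, where $X$ acts on the infinite multiples of the odd and the even part. By the Leibniz rule, $\|[X,T]\|$ is at most $2\ep$ for $X=S_j,S_j^*$, at most $5\ep$ for $X=Q$, at most $8\ep$ for $X=P$, and at most $14\ep$ for $X=U,U^*$. Now \eqref{parity} yields
\[
2\|TP\|=\big\|[(U^*)^rZU^r,T]+[P,T]\big\|\le(28r+9)\ep,
\]
so $\|TP\|\le19r\ep$.

The map $\Phi(X)=S_0XS_0^*+S_1XS_1^*+PXP$ is contractive, and
\[
\|\Phi(T)-T\|=\big\|[S_0,T]S_0^*+[S_1,T]S_1^*+[P,T]P\big\|\le12\ep .
\]
Hence $\|\Phi^r(T)-T\|\le12r\ep$. Every product of $r$ factors from $\{S_0^*,S_1^*,P\}$ has its range in $\im P$, so $\Phi^r(T)=\Phi^r(TP)$. We conclude that $\|T\|\le\|TP\|+12r\ep\le31r\ep$.
\end{proof}

By Arveson's boundary theorem \cite{A1}, an irreducible tuple of matrices is the smallest generator of its hull. The next theorem is therefore a statement about smallest generators.

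\begin{theo}[Optimality of the rate]\label{sharp}
There is a constant $c>0$ with the following property. For all $g\ge2$ and $0<\delta\le\frac12$ there exist irreducible $L,H\in\Sp^g$ of norm at most $1$ with $d(L,H)\le\delta$ such that
\[
\|\wt HT-T\wt L\|\ge\frac{c\,\|T\|}{\log(1/\delta)}
\]
for all inflations $\wt L,\wt H$ and all bounded operators $T$.
\end{theo}

\begin{proof}
It suffices to treat the inflations $L^{(\infty)}$ and $H^{(\infty)}$, because the inequality is preserved under $\sim_a$. The letter $C$ denotes absolute constants. Let $r$ be minimal with $2^{-r/2}\le\delta/2$, so that $r\le C\log(1/\delta)$. Take $L$ and $H$ from Lemma \ref{search}.

We encode an $8$-tuple $A$ of norm at most $1$ in the pair
\[
\widehat A=\Big(\tfrac18\diag(1,\dots,8)\otimes I,\ \tfrac19\big(\diag(A_1,\dots,A_8)+\mathbf 1\otimes I\big)\Big),
\]
where $\mathbf 1$ is the $8\times8$ matrix with all entries $1$. Then $\|\widehat A\|\le1$. Applying the maps of Lemma \ref{ucp} to each block shows $d(\widehat L,\widehat H)\le\delta/2$.

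Let $T=(T_{ab})_{a,b=1}^8$ and $\ep=\|\widehat H^{(\infty)}T-T\widehat L^{(\infty)}\|$. The first entry of the pair gives $\|T_{ab}\|\le8\ep$ for $a\ne b$. So the diagonal part of $T$ intertwines the second entries up to $C\ep$. The off-diagonal and the diagonal blocks of this relation give
\[
\|T_{aa}-T_{bb}\|\le C\ep,\qquad \|H_a^{(\infty)}T_{aa}-T_{aa}L_a^{(\infty)}\|\le C\ep .
\]
Thus $\|T-I_8\otimes T_{11}\|\le C\ep$, and Lemma \ref{search} gives $\|T_{11}\|\le Cr\ep$. Altogether $\|T\|\le Cr\ep$.

Irreducible pairs are dense in the unit ball of each $\Sp^2(m)$. Perturbing $\widehat L$ and $\widehat H$ by $\gamma$ changes their distance $d$ by at most $2\gamma$ and changes $\ep$ by at most $2\gamma\|T\|$. A small perturbation therefore proves the theorem for $g=2$. For $g>2$ append zeros.
\end{proof}

\subsection{Failure of common direct summands}

Suppose that the operator $T$ in Theorem \ref{main} were a partial isometry, and let $X$ be the compression of $\wt L$ to its initial space. Then $X$ would almost generate $K$, and it would be an approximate direct summand of both $\wt L$ and $\wt H$. We show that such an $X$ need not exist, even if the error is allowed to depend on $K$.

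\begin{lemma}\label{reps}
For every prime $p$ the group $\SL_3(\Z)$ has $p-2$ pairwise inequivalent irreducible unitary representations of dimension $p^2+p+1$.
\end{lemma}

\begin{proof}
This is well known. The quotient $\SL_3(\mathbb F_p)$ has $p$ orbits on pairs of non-zero vectors in $\mathbb F_p^3$. So the commutant of its representation on $\ell^2(\mathbb F_p^3\setminus\{0\})$ has dimension $p$. The characters of $\mathbb F_p^\times$ split this space into $p-1$ invariant subspaces of dimension $p^2+p+1$. One of them splits further, as it contains the constants. The resulting $p$ projections span the commutant. Hence the $p$ summands are irreducible and pairwise inequivalent.
\end{proof}

\begin{theo}[No stable direct summand]\label{nosummand}
There exist a compact matrix convex set $K\subseteq\Sp^9$ with smallest generator $L$, a number $\ep>0$ and tuples $H^n$ $(n\in2\N)$ with $\|L\|,\|H^n\|\le1$ and $d(L,H^n)\le n^{-1/2}$ such that for no $n$ there is a tuple $X$ with
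\[
d(X,L)\le\ep,\qquad X\subseteq_\ep L,\qquad X\subseteq_\ep H^n .
\]
In particular $L\subseteq_\ep H^n$ fails for every $n$.
\end{theo}

\begin{proof}
\emph{Construction.} The group $\SL_3(\Z)$ is generated by an elementary matrix $s_1$ and a cyclic permutation matrix $s_2$, and it has property (T) \cite{BHV}. So there is $\kappa\in(0,1)$ such that for every unitary representation $\rho$ the operator $\frac12\re(\rho(s_1)+\rho(s_2))$ has its spectrum in $[-1,1-\kappa]\cup\{1\}$. Its eigenspace for $1$ consists of the invariant vectors.

For each even $n$ pick a prime $p\ge n+3$, using different primes for different $n$, and let $N=p^2+p+1$. By Lemma \ref{reps} there are pairwise inequivalent irreducible representations $\pi_{n,0},\dots,\pi_{n,n}$ on $\C^N$. Representations belonging to different $n$ have different dimensions.

Let $\cE=\C^{n+1}\otimes\C^N$, and let $e_0,\dots,e_n$ be the standard basis of $\C^{n+1}$. On $\cE$ define
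\[
E_v=e_ve_v^*\otimes I,\qquad U_j=\sum_{v=0}^ne_ve_v^*\otimes\pi_{n,v}(s_j),\qquad S=\sum_{v=1}^ne_ve_{v-1}^*\otimes I .
\]
The real and imaginary parts of $U_1,U_2,S$ give a sawtooth tuple $A(n)$ with nine entries. Put
\[
G=\bigoplus_{m\in2\N}A(m)^\ev,\qquad K=\mconv(G),\qquad H^n=A(n)^\od\oplus\bigoplus_{m\ne n}A(m)^\ev .
\]
Lemmas \ref{sawlem} and \ref{ucp} give $d(L,H^n)=d(G,H^n)\le n^{-1/2}$.

Assume that $X$ exists for some $n$ and some $\ep\in(0,1)$. Below, $C$ denotes constants which depend only on $\kappa$, and $x\doteq y$ means $\|x-y\|\le C\ep$. By Corollary \ref{zero} we have $X\subseteq_\ep G$. Let $V_1$ and $V_2$ be isometries witnessing $X\subseteq_\ep G$ and $X\subseteq_\ep H^n$. Then $T=V_2V_1^*$ is a partial isometry with
\[
(H^n)^{(\infty)}T\doteq TG^{(\infty)} .
\]
We regard $U_1,U_2,S,Q$ as polynomials in the nine variables, so that they can be evaluated at every tuple.

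\emph{Step 1: Localizing $T$ at $v$.} Tensor all spaces with one more copy of $\C^N$, and keep the notation $T$ for $T\otimes I$. For $v\in\{0,\dots,n\}$ consider the linear pencil
\[
\Delta_v=\tfrac12\re\big(U_1\otimes\overline{\pi_{n,v}(s_1)}+U_2\otimes\overline{\pi_{n,v}(s_2)}\big).
\]
Its coefficients have norm at most $1$. Let $q_v$ and $q_v'$ be the spectral projections for the eigenvalue $1$ of its values at $G^{(\infty)}$ and $(H^n)^{(\infty)}$. Integrating the resolvents over the circle $|z-1|=\kappa/2$ gives $q_v'T\doteq Tq_v$.

Let $\zeta\in\C^N\otimes\C^N$ be the unit vector corresponding to $N^{-1/2}I_N$. By Schur's lemma, $\zeta$ spans the invariant vectors of $\pi_{n,v}\otimes\overline{\pi_{n,v}}$, and no other $\pi_{m,w}\otimes\overline{\pi_{n,v}}$ has a non-zero invariant vector. Hence, after reordering tensor factors, the rule $\xi\mapsto e_v\otimes\zeta\otimes\xi$ defines isometries
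\[
J_v:\ell^2(\Omega^\ev)^{(\infty)}\to\im q_v,\qquad J_v':\ell^2(\Omega^\od)^{(\infty)}\to\im q_v'
\]
onto these spaces. Here $\Omega$ is the set belonging to $n$. The contraction $T_v=(J_v')^*TJ_v$ satisfies $TJ_v\doteq J_v'T_v$ and $T^*J_v'\doteq J_vT_v^*$.

Since $\zeta$ does not depend on $v$, we have $SJ_{v-1}=J_v$ for $v\ge1$. Lemma \ref{sawlem}(a) gives $QJ_v=J_v\chi_v$. The same identities hold for the $J_v'$. So the relations $TT^*T=T$, $ST\doteq TS$ and $QT\doteq TQ$ imply
\begin{equation}\label{three}
T_vT_v^*T_v\doteq T_v,\qquad T_v\doteq T_{v-1}\ \ (v\ge1),\qquad \chi_vT_v\doteq T_v\chi_v .
\end{equation}

\emph{Step 2: $T_n$ is small.} Put $W_v=T_v\chi_v$ and $t_v=\|W_v\|$. From \eqref{three} we get $W_vW_v^*W_v\doteq W_v$, hence $|t_v^3-t_v|\le C\ep$. For $v\ge1$, \eqref{three} also gives
\[
(\chi_v-\chi_{v-1})T_v\doteq T_v(\chi_v-\chi_{v-1}).
\]
The function $\chi_v-\chi_{v-1}$ is the indicator of the set $\{k=v\}$, so it vanishes on $\Omega^\ev$ or on $\Omega^\od$. One side of the last relation is therefore zero. It follows that $W_v\doteq W_{v-1}$ and $|t_v-t_{v-1}|\le C\ep$.

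If $\ep$ is small in terms of $\kappa$, then no $t_v$ lies in $[\frac14,\frac34]$, and consecutive values differ by less than $\frac12$. Since $\chi_0=0$ and $\chi_n=1$, we obtain $\|T_n\|=t_n<\frac14$.

\emph{Step 3: $T_n$ is large.} The operator $\Delta_n(G)$ has the eigenvalue $1$, and $d(X,G)\le\ep$. By Lemma \ref{ucp}, the top of the spectrum of $\Delta_n(X)$ is at least $1-C\ep$. So there is a unit vector $\xi\in\im V_1\otimes\C^N$ with $\langle\Delta_n(G^{(\infty)})\xi,\xi\rangle\ge1-C\ep$. The spectral gap gives $\|\xi-q_n\xi\|\le C\sqrt\ep$. As $\|T\xi\|=1$, we get
\[
\|T_n\|\ge\|Tq_n\|-C\ep\ge1-C\sqrt\ep .
\]
This contradicts Step 2 as soon as $\ep$ is below a threshold that depends only on $\kappa$.
\end{proof}

\section{Exactness and stability on a single level}

By theorems of Kirchberg and Wassermann, a unital $C^*$-algebra $\mathcal A\subseteq\cB(\cH)$ is \textbf{exact} if and only if the inclusion is a pointwise norm limit of maps $\beta\circ\alpha$ with ucp maps $\alpha:\mathcal A\to\C^{m\times m}$ and $\beta:\C^{m\times m}\to\cB(\cH)$. One may equivalently allow completely positive contractions \cite[Sections 2.2, 2.3, 3.9]{BO}. We also use that every closed ideal of a $C^*$-algebra has a quasicentral approximate unit \cite[Theorem I.9.16]{D}.

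\begin{lemma}[Two discretizations]\label{round}
Let $L$ be a generator of $K$ such that $L_1$ is not a scalar, and let $\eta>0$. On the space of $L$ there are tuples $L'$ and $L''$ within $\eta$ of $L$ such that their hulls lie in $K$ and the spectra of $L_1'$ and $L_1''$ are disjoint.
\end{lemma}

\begin{proof}
Choose $x,y\in K(1)$ with $x_1<y_1$, and $t\in(0,1)$ with $2t\|L\|\le\eta$. For an operator $0\preceq Z\preceq I$ consider
\[
L^Z=(1-t)L+t\,\big(x_i(I-Z)+y_iZ\big)_{i=1}^g .
\]
A ucp map into matrices sends $L^Z$ to a matrix convex combination of $x$, $y$ and a further point of $K$. So $\mconv(L^Z)\subseteq K$. Moreover $\|L^Z-L\|\le\eta$.

The first entry of $L^Z$ is $M+hZ$, where $M=(1-t)L_1+tx_1I$ and $h=t(y_1-x_1)>0$. Choose $Z$ as a Borel function of $M$ so that $M+hZ$ is $M$ rounded up to $h\Z$. This gives $L'$. Rounding up to $h(\Z+\frac12)$ gives $L''$.
\end{proof}

\begin{theo}[Characterization of levelwise stability]\label{exact}
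Let $K\subseteq\Sp^g$ be a compact matrix convex set with smallest generator $L$ on $\cH$. The following are equivalent.
\begin{enumerate}[(a)]
\item $C^*(L)$ is exact.
\item For every $\ep>0$ there are $k\in\N$ and $\delta>0$ such that every tuple $H$ with $d_k(L,H)\le\delta$ satisfies $L\subseteq_\ep H$.
\item Statement (b) holds for the tuples $H$ with $\mconv(H)\subseteq K$.
\end{enumerate}
\end{theo}

\begin{proof}
(a) $\Longrightarrow$ (b): Assume that there are $\ep>0$ and tuples $H^n$ on $\cK_n$ with $d_n(L,H^n)\le1/n$ for which $L\subseteq_\ep H^n$ fails. Looking at the first level, we see that the $H^n$ are uniformly bounded.

Let $P_n$ be non-zero projections of rank at most $n$ which increase to $I_\cH$. Some ucp map $\cB(\cK_n)\to\cB(\im P_n)$ sends $H^n$ to within $1/n$ of the compression of $L$. Adding a state times $I-P_n$, we get ucp maps $\ph_n:\cB(\cK_n)\to\cB(\cH)$ with $\ph_n(H^n)\to L$ in the weak operator topology.

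Fix a free ultrafilter $\omega$ on $\N$, and let $H^\omega$ be the class of $(H^n)_n$ in the ultraproduct of the $\cB(\cK_n)$. The weak limit of the $\ph_n$ along $\omega$ is a ucp map $\ph:C^*(H^\omega)\to\cB(\cH)$ with $\ph(H^\omega)=L$. Write its minimal Stinespring form as $\ph=R^*\rho(\cdot)R$, and put $B=\rho(H^\omega)$.

We claim that $\mconv(B)\subseteq K$. Let $\mathcal L=C_0+\sum_iC_iX_i$ be a Hermitian pencil of size $k$ which is positive semidefinite on $K$. Each vector of $\C^k\otimes\cK_n$ lies in $\C^k\otimes\mathcal F$ for a subspace $\mathcal F$ of dimension at most $k$. Therefore $\mathcal L(H^n)\succeq-\frac1n\sum_{i=1}^g\|C_i\|$ for $n\ge k$. This implies $\mathcal L(H^\omega)\succeq0$, so $\mathcal L$ is positive semidefinite on $\mconv(B)$. By the Effros-Winkler theorem \cite{EW}, such pencils separate $K$ from every point outside $K$. The claim follows.

Since $L$ is maximal, we get $BR=RL$. Hence $\ph_n((H_i^n)^2)\to L_i^2$ weakly along $\omega$. By exactness there are ucp maps $\alpha:C^*(L)\to\C^{m\times m}$ and $\beta:\C^{m\times m}\to\cB(\cH)$ with
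\[
\|\beta\alpha(x)-x\|<\frac{\ep^2}{1+2\|L\|}\qquad\text{for }x\in\{L_1,\dots,L_g,L_1^2,\dots,L_g^2\}.
\]
By Lemma \ref{voic} we may assume $\alpha(x)=W^*x^{(\infty)}W$. This formula defines $\alpha$ on $\cB(\cH)$ and makes it weakly continuous on bounded sets. So the ucp maps $\psi_n=\beta\alpha\ph_n$ satisfy $\psi_n(H_i^n)\to\beta\alpha(L_i)$ and $\psi_n((H_i^n)^2)\to\beta\alpha(L_i^2)$ in norm along $\omega$. Thus for some $n$ and all $i$
\[
\big\|\psi_n((H_i^n)^2)-\psi_n(H_i^n)L_i-L_i\psi_n(H_i^n)+L_i^2\big\|<\ep^2 .
\]
If $V^*\tau(\cdot)V$ is the minimal Stinespring form of $\psi_n$ on $C^*(H^n)$, then the left side equals $\|\tau(H_i^n)V-VL_i\|^2$. Lemma \ref{voic} now gives $L\subseteq_\ep H^n$, a contradiction.

\medskip
(b) $\Longrightarrow$ (c) is trivial.

\medskip
(c) $\Longrightarrow$ (a): We may assume that $\cH$ is infinite-dimensional and that $L_1$ is not a scalar. Fix $\eta>0$ and take $L',L''$ from Lemma \ref{round}.

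\emph{Step 1: A partition of unity.} Let $\mathcal U$ be the universal unital $C^*$-algebra generated by $g$ Hermitian elements of norm at most $\|L\|$. Its elements can be evaluated at every tuple whose hull lies in $K$. Let $(e_\lambda)$ be a quasicentral approximate unit of the ideal $\{a\in\mathcal U\mid a(L')=0\}$. This ideal contains a function of the first variable whose value at $L''$ is $I$. Hence $\|e_\lambda(L'')-I\|\to0$.

Let $\theta(s)=\min(\pi s,\pi/2)$, and put $a'=\sin\theta(e_\lambda)$ and $a''=\cos\theta(e_\lambda)$. For large $\lambda$ we have
\[
(a')^2+(a'')^2=1,\qquad a'(L')=0,\qquad a''(L'')=0,
\]
and the commutators of $a'(L)$ and $a''(L)$ with $L$ have norm at most $\eta$. Fix such a $\lambda$.

\emph{Step 2: Compactness.} We show that there are an isometry $V':\cH\to\cH^{(\infty)}$ and a compact operator $C'$ on $\cH$ with
\begin{equation}\label{compact}
\|L^{(\infty)}V'-V'L\|\le2\eta,\qquad \|V'a'(L)-(C')^{(\infty)}V'\|\le\eta .
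\end{equation}
Choose compact operators $0\preceq b_n\preceq I$ with $b_n\to I$ strongly and $\|b_nL-Lb_n\|\to0$. Put
\[
H^n=b_n^{1/2}Lb_n^{1/2}+(I-b_n)^{1/2}L'(I-b_n)^{1/2}.
\]
This is a compression of $L\oplus L'$, so $\mconv(H^n)\subseteq K$. Moreover $H^n\to L$ strongly. By Lemma \ref{voic}, the points $W^*L^{(\infty)}W$ are dense in the compact set $K(k)$, and each of them is the limit of $W^*(H^n)^{(\infty)}W$. Hence $d_k(L,H^n)\to0$ for every $k$.

By (c) there are isometries $V_n$ with $\|(H^n)^{(\infty)}V_n-V_nL\|\to0$. Approximating $a'$ by polynomials, we get
\[
\|a'(H^n)^{(\infty)}V_n-V_na'(L)\|\to0 .
\]
The entries of $H^n-L'$ are compact and $a'(L')=0$, so $a'(H^n)$ is compact. Since $b_n$ asymptotically commutes with $L$, we also have $\limsup_n\|H^n-L\|\le\eta$. Thus $V'=V_n$ and $C'=a'(H^n)$ satisfy \eqref{compact} for large $n$. In the same way we obtain $V''$ and $C''$ for $a''$.

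\emph{Step 3: Factorization through matrices.} The column
\[
V=\begin{pmatrix}V'a'(L)\\V''a''(L)\end{pmatrix}:\cH\to\cH^{(\infty)}\oplus\cH^{(\infty)}\cong\cH^{(\infty)}
\]
is an isometry with $\|L^{(\infty)}V-VL\|\le6\eta$. Choose a finite rank projection $P$ on $\cH$ with $\|(I-P)C'\|\le\eta$ and $\|(I-P)C''\|\le\eta$. Then \eqref{compact} gives $\|V-P^{(\infty)}V\|\le4\eta$. The map
\[
\Theta_\eta:C^*(L)\to\cB(\cH),\qquad x\mapsto V^*(PxP)^{(\infty)}V,
\]
factors through the matrix algebra $\cB(\im P)$ by completely positive contractions. For each polynomial $p$ we have
\[
\|\Theta_\eta(p(L))-p(L)\|\le8\eta+\|p(L)^{(\infty)}V-Vp(L)\|\le C_p\,\eta,
\]
where $C_p$ depends only on $p$ and $\|L\|$. So $\Theta_\eta$ converges pointwise to the inclusion as $\eta\to0$, and $C^*(L)$ is exact.
\end{proof}

\section{Examples}

\begin{exar}[Stable Gleichstellensatz]
For a tuple $L$ let
\[
\mathcal D_L=\Big\{A\in\Sp^g\ \Big|\ I-\sum_iL_i\otimes A_i\succeq0\Big\}.
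\]
Its polar is $\mconv(L\oplus0)$, see \cite{K}. Suppose that $\|L\|,\|H\|\le1$, $\mathcal D_L\subseteq(1+\delta)\mathcal D_H$ and $\mathcal D_H\subseteq(1+\delta)\mathcal D_L$. Taking polars gives $d(L\oplus0,H\oplus0)\le\delta$, so Theorem \ref{main} applies to $L\oplus0$ and $H\oplus0$. The error does not depend on the sizes of the two pencils.
\end{exar}

\begin{exar}
If $G$ is any generator of $K$, then $C^*(L)$ is a quotient of $C^*(G)$ by the proof of Corollary \ref{zero}. Quotients of exact $C^*$-algebras are exact by a theorem of Kirchberg \cite[Section 9.4]{BO}. So Theorem \ref{exact}(b) holds as soon as one generator of $K$ generates an exact algebra. This covers commuting tuples, tuples of compact operators, the real and imaginary parts of Cuntz isometries, and all sets $K$ that are generated by one of their levels.
\end{exar}

\begin{exar}[Free cube]
Let $K=\{A\in\Sp^g\mid\|A\|\le1\}$. Its smallest generator $L$ consists of Hermitian unitaries, and $C^*(L)$ is the full $C^*$-algebra of the free product of $g$ groups of order two. This algebra is exact for $g\le2$ and not exact for $g\ge3$ \cite[Section 3.7]{BO}. So Theorem \ref{exact}(b) holds for the free square and fails for all higher cubes.

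For the uniform distance $d$ all cubes behave well, by the argument for unitaries in \cite{GPSS,GS2}. Let $\|H\|\le1$, and let $\ph=V^*\rho(\cdot)V$ be a ucp map with $\|\ph(H)-L\|\le\delta$. Then
\[
\|\rho(H_i)V-VL_i\|^2\le\|2I-\ph(H_i)L_i-L_i\ph(H_i)\|\le2\delta .
\]
\end{exar}

\begin{rem}
Consider the property that for every $\ep>0$ a sufficiently small uniform distance $d(L,H)$ implies $L\subseteq_\ep H$. It fails for some $K$ by Theorem \ref{nosummand}. Exactness of $C^*(L)$ is sufficient for it by Theorem \ref{exact}, and the free cube shows that it is not necessary. We do not characterize this property here. We have also not tried to optimize the constant $16$ in Theorem \ref{main} or the number of variables in Theorem \ref{nosummand}.
\end{rem}

\begin{thebibliography}{GPSS}

\bibitem[A1]{A1} W. Arveson, \emph{Subalgebras of $C^*$-algebras II}, Acta Math. 128 (1972), 271--308.

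\bibitem[A2]{A2} W. Arveson, \emph{The noncommutative Choquet boundary II: hyperrigidity}, Israel J. Math. 184 (2011), 349--385.

\bibitem[BHV]{BHV} B. Bekka, P. de la Harpe, A. Valette, \emph{Kazhdan's property (T)}, Cambridge University Press, 2008.

\bibitem[BO]{BO} N. P. Brown, N. Ozawa, \emph{$C^*$-algebras and finite-dimensional approximations}, Amer. Math. Soc., 2008.

\bibitem[D]{D} K. R. Davidson, \emph{$C^*$-algebras by example}, Amer. Math. Soc., 1996.

\bibitem[DDSS]{DDSS} K. R. Davidson, A. Dor-On, O. M. Shalit, B. Solel, \emph{Dilations, inclusions of matrix convex sets, and completely positive maps}, Int. Math. Res. Not. (2017); arXiv:1601.07993.

\bibitem[DK1]{DK1} K. R. Davidson, M. Kennedy, \emph{The Choquet boundary of an operator system}, Duke Math. J. 164 (2015), 2989--3004.

\bibitem[DK2]{DK2} K. R. Davidson, M. Kennedy, \emph{Noncommutative Choquet theory}, arXiv:1905.08436.

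\bibitem[DP]{DP} K. R. Davidson, B. Passer, \emph{Strongly peaking representations and compressions of operator systems}, arXiv:2005.11582.

\bibitem[EW]{EW} E. G. Effros, S. Winkler, \emph{Matrix convexity: operator analogues of the bipolar and Hahn-Banach theorems}, J. Funct. Anal. 144 (1997), 117--152.

\bibitem[GPSS]{GPSS} M. Gerhold, S. K. Pandey, O. M. Shalit, B. Solel, \emph{Dilations of unitary tuples}, arXiv:2006.01869.

\bibitem[GS1]{GS1} M. Gerhold, O. M. Shalit, \emph{On the matrix range of random matrices}, arXiv:1911.12102.

\bibitem[GS2]{GS2} M. Gerhold, O. M. Shalit, \emph{Dilation distance and the stability of ergodic commutation relations}, arXiv:2406.05864.

\bibitem[Had]{Had} D. Hadwin, \emph{Nonseparable approximate equivalence}, Trans. Amer. Math. Soc. 266 (1981), 203--231.

\bibitem[Ham]{Ham} M. Hamana, \emph{Injective envelopes of operator systems}, Publ. Res. Inst. Math. Sci. 15 (1979), 773--785.

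\bibitem[HKM]{HKM} J. W. Helton, I. Klep, S. McCullough, \emph{The matricial relaxation of a linear matrix inequality}, Math. Program. 138 (2013), 401--445.

\bibitem[HNS]{HNS} P. H{\o}yer, J. Neerbek, Y. Shi, \emph{Quantum complexities of ordered searching, sorting, and element distinctness}, Algorithmica 34 (2002), 429--448.

\bibitem[JP]{JP} M. Junge, G. Pisier, \emph{Bilinear forms on exact operator spaces and $B(H)\otimes B(H)$}, Geom. Funct. Anal. 5 (1995), 329--363.

\bibitem[K]{K} T.-L. Kriel, \emph{An introduction to matrix convex sets and free spectrahedra}, Complex Anal. Oper. Theory 13 (2019), 3251--3335; arXiv:1611.03103.

\bibitem[PP]{PP} B. Passer, V. I. Paulsen, \emph{Matrix range characterizations of operator system properties}, arXiv:1912.06279.

\bibitem[PS]{PS} B. Passer, O. M. Shalit, \emph{Compressions of compact tuples}, arXiv:1809.05154.

\bibitem[P]{P} G. Pisier, \emph{Exact operator spaces}, Ast\'erisque 232 (1995), 159--186.

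\bibitem[W]{W} S. Wassermann, \emph{$C^*$-algebras associated with groups with Kazhdan's property T}, Ann. of Math. 134 (1991), 423--431.

\end{thebibliography}

\end{document}
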